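\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Be}{\mathsf B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\sD}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\mleq}{\preccurlyeq}
\newcommand{\mgeq}{\succcurlyeq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vc}{vec}

\title{The optimal dimension dependence in Freedman's inequality\\ for matrix martingales}
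\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a concentration inequality for the operator norm of an arbitrary matrix martingale with bounded jumps, in discrete or continuous time. The dimension in the matrix Freedman inequality is replaced by the intrinsic dimension multiplied by the ratio of the weak variance to the matrix variance. The deviation term has the form of Bousquet's inequality for empirical processes. The predictable covariance may be chosen adaptively, and no deterministic covariance is assumed to dominate it. The bound gives the worst-case expected norm up to a universal factor, for all values of the dimension, the two variances and the jump size. For continuous martingales its leading constant is exact. The extremal examples also show that the intrinsic freeness bounds for Gaussian matrices do not extend to martingales.
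\end{abstract}

\section{Introduction}

Freedman's inequality was extended to discrete-time matrix martingales by Oliveira~\cite{oliveira} and Tropp~\cite{tropp11}, and to a class of continuous-time martingales by Bacry, Ga\"iffas and Muzy~\cite{bgm}. For an $m\times n$ martingale with matrix variance at most $v$ and jumps at most $b$, the main theorem of~\cite{bgm} gives, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:old}
\|Z_t\|\le \sqrt{2v(x+\log(m+n))}+\frac{b(x+\log(m+n))}{3}.
\end{equation}
Later work made such bounds uniform in time~\cite{howard}, replaced $m+n$ by an intrinsic dimension~\cite{minsker,mtr}, and derived moment inequalities~\cite{maitre,pxz}. In all these results $v$ is multiplied by the logarithm of a dimension, so they miss the correct order even for a square matrix of independent Brownian motions. For Gaussian matrices and independent sums, this logarithm can now be removed in great generality~\cite{bvh,bbvh,brvh,bknpw}. For martingales, the only general result of this kind that we know is Tropp's comparison theorem~\cite[Theorem~5.2]{tropp26}, which uses a Gaussian model fixed in advance.

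In this paper we determine what becomes of the logarithm when the covariance is free to depend on the past. The answer involves the weak variance $v_*$, which bounds the predictable variation of each scalar martingale $u^\top Z_tw$ with $u,w$ unit vectors. For a continuous $n\times n$ martingale with $v/n\le v_*\le v$, we show that \eqref{eq:old} can be replaced by
\[
\sup_t\|Z_t\|\le \sqrt{2v\log(nv_*/v)}+C\sqrt v+\sqrt{2v_*x},
\]
and that neither constant $2$ can be lowered. With jumps, the term $b\log n$ is reduced to $b\log(env_*/v)+b\sqrt{\log (en)}$. A Bennett-type version of the bound has the optimal order in all four parameters $n,v,v_*,b$.

Section~\ref{sec:main} states the upper bound (Theorem~\ref{thm:main}) and the matching lower bound (Theorem~\ref{thm:sharp}), and compares them with earlier work. Section~\ref{sec:ex} treats counting processes and static random matrices. The tools are collected in Appendix~\ref{app:tools}, and the proofs are in Appendices~\ref{app:main}, \ref{app:prop} and~\ref{app:sharp}.

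\section{Main results}\label{sec:main}

\subsection{Probabilistic background and notations}

\paragraph{Probabilistic background.}
We work on a filtered probability space satisfying the usual conditions, and refer to~\cite{js} for stochastic calculus. Throughout, $Z$ is a c\`adl\`ag local martingale with values in $\R^{m\times n}$, such that $Z_0=0$ and $\|\Delta Z_t\|\le b$ for all $t$. It may have both a continuous part and jumps. Jumps at predictable times are allowed, so discrete-time martingales are included. Angle brackets denote predictable quadratic covariations.

\paragraph{Notations.}
We write $\|\cdot\|$ for the operator norm and $\mleq$ for the semidefinite order. The notation $a\lesssim a'$ means that $a\le Ca'$ for a universal constant $C$. Put $\phi(z)=e^z-1-z$ and, for $v,y>0$,
\begin{equation}\label{eq:B}
\Be(v,y)=\inf_{\theta>0}\Big\{\frac y\theta+v\,\frac{\phi(\theta b)}{\theta b^2}\Big\}\le\sqrt{2vy}+\frac{by}3 ,
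\end{equation}
with $\Be(v,y)=\sqrt{2vy}$ if $b=0$. This is the deviation given by Bennett's inequality at probability $e^{-y}$.

\paragraph{The variance parameters.}
The matrix variance, the weak variance and the total variance are
\begin{gather*}
\sigma^2(Z_t)=\max\Big(\Big\|\sum_j\inr{Z_{\bullet,j}}_t\Big\|,\ \Big\|\sum_i\inr{Z_{i,\bullet}}_t\Big\|\Big),\\
\sigma_*^2(Z_t)=\sup_{|u|=|w|=1}\inr{u^\top Zw}_t,\qquad \tau(Z_t)=\sum_{i,j}\inr{Z_{i,j}}_t .
\end{gather*}
Here $\inr{Z_{\bullet,j}}$ and $\inr{Z_{i,\bullet}}$ are the covariation matrices of a column and of a row. The supremum in $\sigma_*^2$ is taken after integration in time. One always has
\[
\sigma_*^2\le\sigma^2\le\max(m,n)\,\sigma_*^2,\qquad \tau\le\min(m,n)\,\sigma^2 .
\]

\subsection{Matrix martingales with bounded jumps}

\begin{theorem}\label{thm:main}
There is a universal constant $C\ge1$ with the following property. Let $0<v_*\le v$ and $r\ge1$, and set
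\begin{equation}\label{eq:M}
L=1+\log\max\Big(1,\frac{rv_*}{v}\Big),\qquad
M=\Be(v,L)+C\sqrt{v+b^2+b\,\Be(v,\log(er))}.
\end{equation}
Then, for every $x>0$,
\[
\P\Big[\exists t:\ \|Z_t\|>M+\Be(v_*+2bM,x),\ \ \sigma^2(Z_t)\le v,\ \ \sigma_*^2(Z_t)\le v_*,\ \ \tau(Z_t)\le rv\Big]\le e^{-x}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. The dimensions $m,n$ do not appear in the bound, and the condition on $\tau$ can be dropped when $r=\min(m,n)$. By \eqref{eq:B}, the two terms have the Bernstein forms
\begin{align}
M&\le\sqrt{2vL}+\frac{bL}3+2C\big(\sqrt v+b\sqrt{\log(er)}\big),\label{eq:bern}\\
\Be(v_*+2bM,x)&\le\sqrt{2(v_*+2bM)x}+\frac{bx}3 .\label{eq:dev}
\end{align}
The right side of \eqref{eq:dev} is the deviation term of Bousquet's inequality~\cite{bousquet}, with $M$ in place of the expected supremum.

\begin{remark}\label{rem:b}
As in~\cite{bgm}, the jump bound may be random. Suppose that $Z$ is locally square integrable and that $\|\Delta Z_s\|\le\beta_s$ for a predictable process $\beta$. Applying the theorem to $\int 1_{\{\beta_s\le b\}}dZ_s$ gives the same inequality, with the condition $\sup_{s\le t}\beta_s\le b$ added inside the probability.
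\end{remark}

\subsection{Continuous matrix martingales}

Taking $b=0$ gives the following.

\begin{corollary}\label{cor:cont}
If $Z$ is continuous, then with probability at least $1-e^{-x}$,
\[
\|Z_t\|\le\sqrt{2vL}+C\sqrt v+\sqrt{2v_*x}
\]
for all $t$ such that $\sigma^2(Z_t)\le v$, $\sigma_*^2(Z_t)\le v_*$ and $\tau(Z_t)\le rv$.
\end{corollary}

\subsection{Sharpness}

Let $\cE=\cE(n,v,v_*,b)$ be the supremum of $\E\sup_t\|Z_t\|$ over all $n\times n$ martingales, on any filtered space, with jumps at most $b$ and with $\sigma^2(Z_t)\le v$ and $\sigma_*^2(Z_t)\le v_*$ for all $t$.

\begin{theorem}\label{thm:sharp}
Let $v/n\le v_*\le v$ and $0\le b\le\sqrt{nv}$, and define $L$ and $M$ by \eqref{eq:M} with $r=n$. Then
\[
M\lesssim\cE(n,v,v_*,b)\lesssim M
\qquad\text{and}\qquad
\big|\cE(n,v,v_*,0)-\sqrt{2vL}\big|\lesssim\sqrt v .
\]
The second estimate remains true if the martingales are required to satisfy the stronger condition $\inr{\vc Z}_t\mleq v_*I$.
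\end{theorem}

The proof is in Appendix~\ref{app:sharp}. The restrictions on the parameters lose nothing. Indeed $\sigma_*^2\le\sigma^2\le n\sigma_*^2$, and for $b>\sqrt{nv}$ the quantity $\cE$ has order $\sqrt{nv}$, by monotonicity in $b$ and Doob's inequality for the Frobenius norm. A single Brownian entry shows that the constant in the term $\sqrt{2v_*x}$ of Corollary~\ref{cor:cont} is also optimal.

\subsection{Discussion}

With $v_*=v$, Theorem~\ref{thm:main} recovers \eqref{eq:old} and its intrinsic dimension versions up to a universal factor. At the other extreme, when $v_*\lesssim v/r$, it gives $M\lesssim\sqrt v+b\sqrt{\log(er)}$. The logarithm then disappears from the variance term, and only its square root remains in the jump term.

When the predictable covariance is dominated by that of a known Gaussian matrix of small norm, the comparison theorem of~\cite{tropp26} can be more precise than Theorem~\ref{thm:main}. However, no single Gaussian matrix gives our bound. For every orthogonal matrix $O$, the product of $\sqrt{v_*}\,O$ and a scalar Brownian motion on $[0,1]$ satisfies our constraints. A centered Gaussian matrix $Y$ whose covariance dominates all of these has $\E(\tr O^\top Y)^2\ge n^2v_*$ for all $O$. Averaging over $O$ gives $\E\|Y\|^2\ge n^2v_*$. For $v_*=v/n$ this is $nv$, whereas Corollary~\ref{cor:cont} gives a squared norm of order $v$.

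For a centered Gaussian $n\times n$ matrix, the intrinsic freeness inequalities~\cite{bbvh,bknpw} give $\E\|Y\|\lesssim\sigma+\|\mathrm{Cov}(\vc Y)\|^{1/2}\sqrt{\log (en)}$. Theorem~\ref{thm:sharp} shows that this fails for martingales, with any power of the logarithm. Taking $v=1$ and $v_*=n^{-1/2}$, we obtain continuous martingales with $\sigma^2\le1$ and $\|\inr{\vc Z}\|\le n^{-1/2}$ whose norm is $\sqrt{\log n}-O(1)$.

Two points are not settled here. We do not determine the best constant $C$; the proof gives $C=1635$. Also, when $b>0$ we do not claim that the deviation term has the optimal order for every $x$, since it contains the variance $bM$, as Bousquet's does.

The proof replaces the trace exponential used in~\cite{bgm} by a regularized maximum over density matrices. The regularizer is chosen so that its second-order term can be paid for partly by the matrix variance and partly by the weak variance. The main difficulty is that the leading eigenvectors move, while $\sigma_*^2$ only controls fixed directions. Lemma~\ref{lem:lehner} overcomes this with a functional modelled on Lehner's formula~\cite{lehner}. The point is that the unused weak variance defines a positive map, which need not be completely positive, and that positivity is enough.

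Several ingredients come from earlier work. Square-root regularizers of density matrices appear in~\cite{alo}, and Kathuria~\cite{kathuria} combines one with Lehner's formula to build a potential for a matrix discrepancy walk. The use of Stahl's theorem to compare a jump with a second derivative is taken from~\cite{tropp26}. Lemma~\ref{lem:burk} is an instance of Burkholder's method; see~\cite{frs} for its use with matrix variances.

\section{Some specific examples}\label{sec:ex}

\subsection{Stochastic integrals and counting processes}

The martingales of~\cite{bgm} have the form $Z_t=\sum_a\int_0^tH^a_s\,dm^a_s$. Here the $H^a$ are predictable matrices, and the $m^a$ are scalar martingales with $d\inr{m^a,m^{a'}}_s=1_{\{a=a'\}}\lambda^a_s\,ds$. For them,
\[
\sigma_*^2(Z_t)=\sup_{|u|=|w|=1}\sum_a\int_0^t(u^\top H_s^aw)^2\lambda_s^a\,ds .
\]
Theorem~\ref{thm:main} and Remark~\ref{rem:b} apply, and the exponential integrability hypothesis of~\cite{bgm} is not needed. When each $H^a$ is supported on its own entry, $\sigma_*^2$ is the largest variation of an entry. Taking $v=n\nu$, $v_*=\nu$, $r=n$ and $b=1$ then yields the following.

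\begin{corollary}
Let $N$ be an $n\times n$ matrix of counting processes without common jumps, with predictable intensities $\lambda^{ij}$. Let $c^{ij}$ be predictable with $|c^{ij}|\le1$, and put $(Z_t)_{i,j}=\int_0^tc^{ij}_s(dN^{ij}_s-\lambda^{ij}_sds)$. For $\nu,x>0$, with probability at least $1-e^{-x}$,
\[
\|Z_t\|\lesssim\sqrt{n\nu}+\sqrt{\log(en)}+\sqrt{\nu x}+x
\]
for all $t$ such that $\max_{i,j}\int_0^t(c_s^{ij})^2\lambda_s^{ij}ds\le\nu$.
\end{corollary}

The intensities may depend on the past in any way, as for Hawkes processes. At fixed $x$, the bound is $O(\sqrt{n\nu})$ as soon as $n\nu\ge\log n$, whereas \eqref{eq:old} gives $O(\sqrt{n\nu\log n})$.

\subsection{Static random matrices}

For a centered random matrix $Y$, let $v,v_*,rv$ be the three variance parameters computed from its covariance. We can embed a Gaussian matrix in a Brownian motion, or reveal independent summands one at a time. Integrating the tail bound gives the following.

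\begin{corollary}
If $Y$ is Gaussian, then $\E\|Y\|\le\sqrt{2vL}+(C+2)\sqrt v$. If $Y$ is a sum of independent centered matrices of norm at most $b$, then
\[
\E\|Y\|\lesssim\sqrt{vL}+bL+b\sqrt{\log(er)}.
\]
\end{corollary}

When $L=O(1)$, the last bound has the order $\sqrt v+b\sqrt{\log(er)}$ known for independent entries~\cite{bvh}, although the summands are arbitrary. The general comparison bounds of~\cite{brvh,tropp26} contain a term $b\log(m+n)$.

\appendix

\section{Tools for the study of matrix martingales}\label{app:tools}

Let $\Sy$ be the space of real symmetric $d\times d$ matrices. A \emph{covariance} is a tensor $\Sigma=\sum_iH_i\otimes H_i$ with $H_i\in\Sy$. Covariances form a convex cone $\cP$ in the symmetric square of $\Sy$, and we write $\delta\mleq\Sigma$ if $\Sigma-\delta\in\cP$. For $W\in\Sy$ put
\[
\Sigma(W)=\sum_iH_iWH_i,\qquad \Sigma\{W\}=\sum_i(\tr WH_i)^2 .
\]
Both expressions are linear in $\Sigma$. The map $W\mapsto\Sigma(W)$ preserves the semidefinite order and is self-adjoint for the trace. For an $\Sy$-valued local martingale $X$, we regard the optional and predictable covariations of all its entries as $\cP$-valued processes $[X]$ and $\inr X$.

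\subsection{A maximal inequality}

\begin{lemma}\label{lem:burk}
Let $b>0$. Let $\cK\subset\cP$ be a compact convex neighbourhood of $0$ in $\cP$, such that $0\mleq\delta\mleq\Sigma\in\cK$ implies $\delta\in\cK$. Let $U:\Sy\times\cK\to(0,\infty)$ be continuous. Suppose that there are linear forms $\mathsf p,\mathsf q$, depending continuously on $(X,\Sigma)$, such that
\begin{align}
U(X+H,\Sigma)&\le U(X,\Sigma)+\mathsf p(H)+\mathsf q(H\otimes H)&&\text{if }\|H\|\le b,\label{eq:U1}\\
U(X,\Sigma-\delta)&\ge U(X,\Sigma)+\mathsf q(\delta)&&\text{if }0\mleq\delta\mleq\Sigma.\label{eq:U2}
\end{align}
Then every $\Sy$-valued local martingale with $X_0=0$ and $\|\Delta X\|\le b$ satisfies, for $a>0$,
\[
\P\big[\exists t:\ \inr X_t\in\cK,\ U(X_t,\inr X_t)>a\big]\le U(0,0)/a .
\]
\end{lemma}

\begin{proof}
The set $\{t:\inr X_t\in\cK\}$ is a predictable interval starting at $0$. Integrating its indicator against $X$, we may assume that $\inr X_t\in\cK$ for all $t$.

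Fix $\eta\in(0,1)$. Let $V,\bar{\mathsf p},\bar{\mathsf q}$ be the averages of $U,\mathsf p,\mathsf q$ at $(X+X',\Sigma+\Sigma')$, where $(X',\Sigma')$ has a smooth density with compact support in $\{\|X'\|\le\eta\}\times\eta\operatorname{int}\cK$. Then $V$ is smooth near $\Sy\times(1-\eta)\cK$. On this set \eqref{eq:U1} and \eqref{eq:U2} hold for the averaged functions. Moreover, \eqref{eq:U2} holds for all small $\delta\in\cP$, since $\Sigma'$ stays in a compact subset of the interior of $\cP$. Hence
\[
\nabla_XV=\bar{\mathsf p},\qquad \tfrac12\nabla_X^2V[H,H]\le\bar{\mathsf q}(H\otimes H),\qquad \nabla_\Sigma V[\delta]\le-\bar{\mathsf q}(\delta)\quad(\delta\in\cP).
\]
Put $Y=(1-\eta)X$, $\Sigma_t=\inr Y_t$ and $\zeta_s=(Y_{s-},\Sigma_s)$. The process $\zeta$ is predictable and locally bounded. Write $Y^c$ for the continuous martingale part of $Y$, and $\Sigma^{\mathrm{co}}$ for $\Sigma$ minus the sum of its jumps. It\^o's formula gives
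\begin{align*}
V(Y_t,\Sigma_t)=V(0,0)&+\int_0^t\nabla_XV(\zeta_s)\,dY_s\\
&+\frac12\int_0^t\nabla_X^2V(\zeta_s)\,d\inr{Y^c}_s+\sum_{s\le t}\big(V(Y_s,\Sigma_s)-V(\zeta_s)-\nabla_XV(\zeta_s)\Delta Y_s\big)\\
&+\int_0^t\nabla_\Sigma V(\zeta_s)\,d\Sigma^{\mathrm{co}}_s+\sum_{s\le t}\big(V(\zeta_s)-V(Y_{s-},\Sigma_{s-})\big).
\end{align*}
Here we have replaced $\nabla_XV(Y_{s-},\Sigma_{s-})$ by $\nabla_XV(\zeta_s)$ in both the stochastic integral and the first sum. This is legitimate because their difference is predictable and locally $O(|\Delta\Sigma_s|)$, so its integral against $Y$ is the corresponding absolutely convergent sum of jumps.

The second line is at most $\int_0^t\bar{\mathsf q}_{\zeta_s}(d[Y]_s)$, and the third is at most $-\int_0^t\bar{\mathsf q}_{\zeta_s}(d\Sigma_s)$. Since $[Y]-\Sigma$ is a local martingale, the positive process $V(Y_t,\Sigma_t)$ is bounded above by a local martingale starting at $V(0,0)$. Ville's inequality gives $\P[\sup_tV(Y_t,\Sigma_t)>a]\le V(0,0)/a$. Let $\eta\to0$ and apply Fatou's lemma.
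\end{proof}

\subsection{Compensating the weak variance}

Let $\cS=\{\rho\in\Sy:\rho\mgeq0,\ \tr\rho\le1\}$, and fix $v,k>0$. Consider covariances such that $\Sigma(\rho)\mleq(v/k)I$ for all $\rho\in\cS$. Define
\[
G(\rho,\Sigma)=\min_{W\mgeq I}\Big\{\tr(\rho W^{-1})+\tr\Big[\Big(\frac Ik-\frac{\Sigma(\rho)}{2v}\Big)(W-I)\Big]\Big\}.
\]

\begin{lemma}\label{lem:lehner}
The function $G$ is continuous, concave in $\rho$, and takes values in $[0,1]$. For $0\mleq\delta\mleq\Sigma$,
\[
G(\rho,\Sigma-\delta)-G(\rho,\Sigma)\ge\frac1{2v}\tr\big[\rho\,\delta\big(\sqrt{k\rho}-I\big)\big].
\]
\end{lemma}

\begin{proof}
The matrix $I/k-\Sigma(\rho)/(2v)$ lies between $I/(2k)$ and $I/k$, and $W=I$ gives the value $\tr\rho\le1$. So the minimum can be restricted to a fixed compact set, $G$ is continuous, and $0\le G\le1$. It is concave in $\rho$ as a minimum of affine functions.

Let $W$ be a minimizer for $(\rho,\Sigma-\delta)$. Adding a positive semidefinite matrix to $W$ is admissible, so the gradient at $W$ is positive semidefinite:
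\[
W^{-1}\rho W^{-1}\mleq\frac Ik-\frac{(\Sigma-\delta)(\rho)}{2v}\mleq\frac Ik .
\]
Thus $k\rho\mleq W^2$, and $\sqrt{k\rho}\mleq W$ by operator monotonicity of the square root. Using the same $W$ as a competitor for $(\rho,\Sigma)$ gives
\[
G(\rho,\Sigma-\delta)-G(\rho,\Sigma)\ge\frac1{2v}\tr[\delta(\rho)(W-I)]\ge\frac1{2v}\tr\big[\delta(\rho)\big(\sqrt{k\rho}-I\big)\big].\qedhere
\]
\end{proof}

\subsection{Second-order bounds for trace functions}

For a smooth convex function $F$ with derivative $f$, put
\[
\sD_F(A,H)=\tr F(A+H)-\tr F(A)-\tr(f(A)H).
\]
This quantity is linear in $F$ and convex in $H$. Let $f[a,a']=(f(a)-f(a'))/(a-a')$, with $f[a,a]=f'(a)$. In an eigenbasis of $A$, with eigenvalues $a_i$, one has~\cite{bhatia}
\begin{equation}\label{eq:hess}
\frac{d^2}{dz^2}\tr F(A+zH)\Big|_{z=0}=\sum_{i,j}f[a_i,a_j]H_{ij}^2 .
\end{equation}
We use the Golden--Thompson inequality $\tr e^{A+H}\le\tr(e^Ae^H)$, see~\cite{bhatia}. We also use Stahl's theorem~\cite{stahl}: for $A,H\in\Sy$ there is a finite positive measure $\mu$ on $[\lambda_{\min}(H),\lmax(H)]$ such that $\tr e^{A+zH}=\int e^{zy}\mu(dy)$ for all real $z$.

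\begin{lemma}\label{lem:exp}
Let $\|H\|\le c$.
\begin{enumerate}
\item[(i)] If $f(y)$ is a positive multiple of $e^{ty}$ with $t>0$, then
\[
\sD_F(A,H)\le\frac{\phi(tc)}{tc^2}\tr(f(A)H^2)\le\frac t2e^{tc}\tr(f(A)H^2).
\]
\item[(ii)] If $F$ is a positive mixture of the functions $e^{ty}$ with $0<t\le S$, then
\[
\sD_F(A,H)\le\frac12e^{Sc}\sum_{i,j}f[a_i,a_j]H_{ij}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Golden--Thompson inequality and $e^{tH}\mleq I+tH+\phi(tc)H^2/c^2$. For (ii) it suffices to take $F(y)=e^{ty}$. With $\mu$ the Stahl measure of $(tA,H)$,
\[
\sD_F(A,H)=\int\phi(ty)\,\mu(dy)\le\frac12e^{Sc}\int t^2y^2\,\mu(dy),
\]
and the last integral is the second derivative \eqref{eq:hess}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The case $b=0$ follows by letting $b\downarrow0$, so assume $b>0$. By homogeneity we may rescale $Z$ so that
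\begin{equation}\label{eq:norm}
v+b^2+b\,\Be(v,\log(er))=1 .
\end{equation}
Put $k=\min(v/v_*,r)$. Then $1\le k\le r$, $v_*\le v/k$ and $L=\log(er/k)$. Let $\theta$ be the minimizer in the definition of $\Be(v,L)$, and put $\alpha=\phi(\theta b)/(\theta b^2)$. Then
\begin{equation}\label{eq:theta}
\Be(v,L)=\frac L\theta+\alpha v,\qquad \theta\ge\frac L{\Be(v,L)}\ge\frac12,\qquad \alpha\le\frac{e^{2\theta}}2,
\end{equation}
where we used \eqref{eq:B} and $v,b\le1\le L$. The following proposition is proved in Appendix~\ref{app:prop}.

\begin{proposition}\label{prop:f}
Let $K=113$. There is a smooth bijection $f:\R\to(0,\infty)$ with $f'>0$, and a primitive $F$ of $f$, with the following properties.
\begin{enumerate}
\item[(a)] $f(46)\ge2$, and $f(y)\le3k^{-1}e^{\theta(y+3)}$ for $y\le-1$.
\item[(b)] For $A,H\in\Sy$ with $\|H\|\le b$, and with $P=f(A)$,
\[
\sD_F(A,H)\le\alpha\tr(PH^2)+\frac Kv\tr\big[PH\big(I+\sqrt{kP}\big)H\big].
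\]
\end{enumerate}
\end{proposition}

\paragraph{Step 1: dilation.}
Let $d=m+n$ and $X_t=\left(\begin{smallmatrix}0&Z_t\\Z_t^\top&0\end{smallmatrix}\right)$, so that $\lmax(X_t)=\|Z_t\|$ and $\|\Delta X_t\|\le b$. Let $\cK$ be the set of covariances $\Sigma=\sum_iH_i\otimes H_i$ such that
\[
\Sigma(I)\mleq vI,\qquad \tr\Sigma(I)\le2rv,\qquad \sum_i(u^\top H_iw)^2\le v_*\ \text{ for all unit vectors }u,w .
\]
The three variance conditions of the theorem imply $\inr X_t\in\cK$. For the last constraint, write $u^\top Xw=u_1^\top Zw_2+w_1^\top Zu_2$ and use $|u_1||w_2|+|w_1||u_2|\le1$. The set $\cK$ satisfies the hypotheses of Lemma~\ref{lem:burk}. For $\Sigma\in\cK$ and $\rho\in\cS$, the spectral decomposition of $\rho$ and convexity give $\Sigma(\rho)\mleq v_*I$ and $\Sigma\{\rho\}\le v_*$. In particular Lemma~\ref{lem:lehner} applies.

\paragraph{Step 2: the regularizer.}
Let $\eps=e^{-2\theta}/r$, so that $k\eps\le1$. Let $F^*$ be the Legendre transform of $F$, whose derivative on $(0,\infty)$ is $f^{-1}$. Define the strictly convex function
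\[
\Omega(\rho)=\tr F^*(\rho+\eps I)-d\,F^*(\eps),\qquad\rho\in\cS .
\]
With $y_0=5+\theta^{-1}\log(3r/k)\le L/\theta+6$, property (a) gives $f(-y_0)\le\eps$. So $\Omega(\rho)\ge f^{-1}(\eps)\tr\rho\ge-y_0$ by convexity. For a unit vector $u$ we have $\Omega(uu^\top)=\int_\eps^{1+\eps}f^{-1}\le f^{-1}(2)$. Thus
\begin{equation}\label{eq:Om}
\Omega\ge-L/\theta-6,\qquad \Omega(uu^\top)\le46 .
\end{equation}

Let $\rho\in\cS$, $P=\rho+\eps I$ and $A=f^{-1}(P)$. We have $\sqrt{kP}\mleq I+\sqrt{k\rho}$ and $\eps\sqrt{k\rho}\mleq\eps(I+k\rho)\mleq P$. Therefore property (b) gives, for $\|H\|\le b$,
\begin{equation}\label{eq:q}
\sD_F(A,H)\le q_\rho(H\otimes H),\qquad
q_\rho(\delta):=\Big(\alpha+\frac{3K}v\Big)\tr[P\,\delta(I)]+\frac Kv\tr\big[\rho\,\delta\big(\sqrt{k\rho}\big)\big].
\end{equation}

\paragraph{Step 3: the potential.}
Put
\[
\Gamma_0(\rho,\Sigma)=2K\,G(\rho,\Sigma)-\Big(\alpha+\frac{4K}v\Big)\tr[(\rho+\eps I)\Sigma(I)].
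\]
By Lemma~\ref{lem:lehner}, $\Gamma_0$ is concave in $\rho$, and $\Gamma_0(\rho,\Sigma-\delta)-\Gamma_0(\rho,\Sigma)\ge q_\rho(\delta)$ for $0\mleq\delta\mleq\Sigma$. On $\cS\times\cK$ we have $\tr[(\rho+\eps I)\Sigma(I)]\le v(1+2e^{-2\theta})$. So \eqref{eq:theta} yields
\begin{equation}\label{eq:Ga}
-\alpha v-1-12K\le\Gamma_0\le2K .
\end{equation}
Fix $\xi>0$, let $\kappa=\phi(\xi b)/(\xi b^2)$, and define
\begin{gather*}
\Gamma(\rho,\Sigma)=(1+2b\kappa)\Gamma_0(\rho,\Sigma)-\kappa\,\Sigma\{\rho\},\qquad
Q_\rho(\delta)=(1+2b\kappa)q_\rho(\delta)+\kappa\,\delta\{\rho\},\\
\Phi(X,\Sigma)=\max_{\rho\in\cS}\big\{\tr(\rho X)-\Omega(\rho)+\Gamma(\rho,\Sigma)\big\}.
\end{gather*}
The objective is continuous, and strictly concave in $\rho$. Hence the maximizer is unique and depends continuously on $(X,\Sigma)$. Denote it by $\rho$. Using it as a competitor at $(X,\Sigma-\delta)$ gives
\begin{equation}\label{eq:drift}
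\Phi(X,\Sigma-\delta)\ge\Phi(X,\Sigma)+Q_\rho(\delta).
\end{equation}
Next, test $\Phi(X,\Sigma)$ on the projection onto a top eigenvector of $X$. By \eqref{eq:Om} and \eqref{eq:Ga},
\begin{equation}\label{eq:range}
\Phi(X,\Sigma)-\Phi(0,0)\ge\lmax(X)-(1+2b\kappa)M-\kappa v_*,\qquad M=\Be(v,L)+53+14K .
\end{equation}
Under \eqref{eq:norm}, this is the quantity $M$ of the theorem with $C=53+14K$.

\paragraph{Step 4: the effect of an increment.}
Let $\|H\|\le b$, and put $z=\Phi(X+H,\Sigma)-\Phi(X,\Sigma)$ and $\beta=z-\tr(\rho H)$. Clearly $|z|\le b$ and $\beta\ge0$. We claim that $\beta\le q_\rho(H\otimes H)$.

Let $J$ be the objective defining $\Phi(X,\Sigma)$, and let $P,A$ be as in Step 2. Then $A=\nabla\Omega(\rho)$. Put $D(\rho')=\Omega(\rho')-\Omega(\rho)-\tr[A(\rho'-\rho)]$. The function $J+D$ is concave, and $D$ vanishes to first order at the maximizer $\rho$ of $J$. So $\rho$ also maximizes $J+D$, that is, $J(\rho')\le J(\rho)-D(\rho')$ on $\cS$. With $P'=\rho'+\eps I$, it follows that
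\begin{align*}
\beta&\le\sup_{\rho'\in\cS}\big\{\tr[(\rho'-\rho)H]-D(\rho')\big\}\\
&=\sup_{\rho'\in\cS}\big\{\tr[P'(A+H)]-\tr F^*(P')\big\}-\tr F(A)-\tr(PH)\ \le\ \sD_F(A,H).
\end{align*}
We used the equality $\tr(PA)-\tr F^*(P)=\tr F(A)$ and Young's inequality for traces. The claim now follows from \eqref{eq:q}.

Since $|z|\le b$, we have $e^{\xi z}\le1+\xi z+\xi\kappa z^2$. Also
\[
z^2=(\tr\rho H)^2+\beta(z+\tr\rho H)\le(\tr\rho H)^2+2b\beta .
\]
Combining these bounds gives
\begin{equation}\label{eq:jump}
e^{\xi z}\le1+\xi\tr(\rho H)+\xi Q_\rho(H\otimes H).
\end{equation}

\paragraph{Step 5: conclusion.}
By \eqref{eq:jump} and \eqref{eq:drift}, the function $U=e^{\xi\Phi}$ satisfies \eqref{eq:U1} and \eqref{eq:U2} with $\mathsf p=\xi U\tr(\rho\,\cdot)$ and $\mathsf q=\xi UQ_\rho$. Apply Lemma~\ref{lem:burk} with $a=e^xU(0,0)$ and use \eqref{eq:range}. With probability at least $1-e^{-x}$, every $t$ with $\inr X_t\in\cK$ satisfies
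\[
\|Z_t\|\le M+\frac x\xi+(v_*+2bM)\frac{\phi(\xi b)}{\xi b^2}.
\]
Choosing $\xi$ to minimize the right side proves the theorem.\qed

\section{Proof of Proposition~\ref{prop:f}}\label{app:prop}

Let $\ell=\log(1+1/v)$. The minimizer $\theta'$ in the definition of $\Be(v,y)$ satisfies $\Be(v,y)=v(e^{\theta'b}-1)/b$ and $y\le\theta'\Be(v,y)$. For $y\le\log(er)$, \eqref{eq:norm} gives $b\,\Be(v,y)\le1$, hence $\theta'b\le\ell$ and $y\le\ell/b^2$. In particular $\theta b\le\ell$ and $\log k\le\ell/b^2$. Put
\[
S=\frac{\ell+2}b,\qquad T=\frac{S-\theta}2,\qquad s=\frac Sb .
\]
Since $b\le 1$ and $v\le1$, we get
\begin{equation}\label{eq:par}
T\ge1,\qquad e^{Sb}\le\frac{15}v,\qquad \max(\theta,S,\log k)\le s\le\frac{S^2}2\le e^S .
\end{equation}
Let $\chi(y)=\int_0^Te^{ty}dt$, and define $f=f_0+f_1+f_2$ by
\[
f_0(y)=k^{-1}e^{\theta(y+3)},\qquad f_1(y)=k^{-1}e^{\theta y}\chi(y)^2,\qquad f_2(y)=e^{s(y-45)} .
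\]
Let $F_0,F_1,F_2,F$ be the primitives vanishing at $-\infty$. The first term handles the bulk of the spectrum, the second acts as a barrier, and the third handles the very top.

For $y<0$ we have $\chi(y)\le1/|y|$, so $f_1\le f_0$ on $(-\infty,-1]$. By \eqref{eq:par},
\begin{equation}\label{eq:low}
f_2(y)=e^{-8s}e^{s(y-37)}\le e^{-7S}f_0(y)\qquad\text{for }y\le37 .
\end{equation}
Also $f_2(46)=e^s\ge2$. This proves (a).

For (b), work in an eigenbasis of $A$. Put $\omega=1+\sqrt{kf}$ and
\[
\cN=\tr\big[PH\big(I+\sqrt{kP}\big)H\big]=\sum_{i,j}f(a_i)\omega(a_j)H_{ij}^2 .
\]
Lemma~\ref{lem:exp}(i) gives $\sD_{F_0}(A,H)\le\alpha\tr(PH^2)$. It remains to bound the other two terms by multiples of $\cN$.

\paragraph{The term $F_1$.}
We have $\chi(y)^2=\int_0^{2T}\min(t,2T-t)e^{ty}dt$. So $F_1$ is a positive mixture of exponentials with exponents in $[\theta,S]$. The same formula shows that $\chi'\le\chi^2$, so $1/\chi$ is $1$-Lipschitz. For $a>a'$ it follows that
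\[
1-\frac{f_1(a')}{f_1(a)}\le\big(1-e^{-\theta(a-a')}\big)+2\Big(1-\frac{\chi(a')}{\chi(a)}\Big)\le(a-a')\big(\theta+2\chi(a')\big).
\]
Thus $f_1[a,a']\le f_1(a)(\theta+2\chi(a'))$ for $a\ge a'$. We claim that
\begin{equation}\label{eq:dd}
f_1[a,a']\le7f(a)\omega(a')\qquad\text{for }a\ge a' .
\end{equation}
There are three cases.
\begin{itemize}
\item If $a-a'\ge1$, then $f_1[a,a']\le f_1(a)$.
\item If $a\le-1$, then $\chi(a')\le\chi(a)\le1$, so $f_1[a,a']\le k^{-1}e^{\theta a}(\theta+2)\le2f_0(a)$.
\item Otherwise $a'>-2$, so $\theta\le e^{\theta/2}\le\sqrt{kf_0(a')}$. If $a'\le-1/\theta$, then $\chi(a')\le\theta$. If $a'>-1/\theta$, then $\chi(a')\le\sqrt{ekf_1(a')}$. In both cases $\theta+2\chi(a')\le7\omega(a')$.
\end{itemize}
By \eqref{eq:dd}, $\sum_{i,j}f_1[a_i,a_j]H_{ij}^2\le14\cN$. Lemma~\ref{lem:exp}(ii) now gives
\begin{equation}\label{eq:F1}
\sD_{F_1}(A,H)\le7e^{Sb}\cN .
\end{equation}

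\paragraph{The term $F_2$.}
Let $\Pi_1,\Pi_2,\Pi_3$ be the spectral projections of $A$ on $(-\infty,28]$, $(28,37]$ and $(37,\infty)$. Write $H=H^++H^-+H^\circ$, where
\begin{gather*}
H^+=(\Pi_2+\Pi_3)H(\Pi_2+\Pi_3),\qquad H^-=(\Pi_1+\Pi_2)H(\Pi_1+\Pi_2)-\Pi_2H\Pi_2,\\
H^\circ=\Pi_3H\Pi_1+\Pi_1H\Pi_3 .
\end{gather*}
By convexity, $\sD_{F_2}(A,H)$ is at most the average of the three quantities $\sD_{F_2}(A,3H^\bullet)$.

Since $\|3H^\pm\|\le6b$, Lemma~\ref{lem:exp}(i) and \eqref{eq:par} give
\[
\sD_{F_2}(A,3H^\pm)\le\frac92e^{7S}\sum_{i,j}f_2(a_i)(H^\pm_{ij})^2 .
\]
A nonzero entry of $H^-$ has $a_i\le37$, so $e^{7S}f_2(a_i)\le f(a_i)$ by \eqref{eq:low}. A nonzero entry of $H^+$ has $a_j>28$, so Jensen's inequality and $T\ge1$ give
\[
\omega(a_j)\ge\sqrt{kf_1(a_j)}=\int_{\theta/2}^{S/2}e^{ta_j}dt\ge e^{Sa_j/4}\ge e^{7S}.
\]
In both cases $\sD_{F_2}(A,3H^\pm)\le\frac92\cN$.

For $H^\circ$, the linear term vanishes and the range of $\Pi_2$ is unaffected. Let $A_1,A_3$ be the restrictions of $A$ to the ranges of $\Pi_1,\Pi_3$, and let $n_1,n_3$ be their dimensions. With $Y=\Pi_3H\Pi_1$,
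\[
A':=\begin{pmatrix}A_3&3Y\\3Y^\top&A_1\end{pmatrix}\mleq\begin{pmatrix}A_3+YY^\top&0\\0&A_1+9I\end{pmatrix}.
\]
We have $A_1+9I\mleq37I$ and $A_3\mgeq37I$. So the $n_3$ largest eigenvalues of $A'$ are bounded, in order, by those of $A_3+YY^\top$. By Cauchy interlacing, the $n_1$ smallest eigenvalues of $A'$ are bounded, in order, by those of $A_1$. As $F_2$ is increasing, the Golden--Thompson inequality and $0\mleq YY^\top\mleq b^2I$ give
\begin{align*}
\sD_{F_2}(A,3H^\circ)&\le\tr F_2(A_3+YY^\top)-\tr F_2(A_3)\\
&\le s^{-1}\tr\big[f_2(A_3)\big(e^{sYY^\top}-I\big)\big]\le e^{sb^2}\tr[f_2(A_3)YY^\top]\le e^{Sb}\cN .
\end{align*}
Hence $\sD_{F_2}(A,H)\le(3+e^{Sb}/3)\cN$. Adding \eqref{eq:F1} and using $e^{Sb}\le15/v$ and $v\le1$ proves (b) with $K=105+3+5$.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Integrating the tail bound of Theorem~\ref{thm:main} gives $\cE\le M+\sqrt{2(v_*+2bM)}+b/3$, which proves both upper bounds. For the lower bounds, take $v=1$ and put $k=1/v_*\in[1,n]$, so that $L=\log(en/k)$. Smaller matrices are padded with zeros.

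\paragraph{Continuous martingales.}
A matrix of independent Brownian motions with terminal variance $1/n$ is admissible. The norm of its first row shows that $\cE\gtrsim1$. We now prove $\cE\ge\sqrt{2L}-O(1)$, for which we may assume $n\ge8k$.

Let $p=\lceil2k\rceil+1\le4k$, $N=\lfloor n/p\rfloor\ge2$ and $d=Np$. Divide $\{1,\dots,d\}$ into $N$ consecutive blocks of size $p$, and write $i\sim j$ for distinct indices in the same block. Divide $[0,1]$ into intervals of length $h$. At the start of each interval, choose measurably an orthonormal eigenbasis $(e_i)$ of the current symmetric $d\times d$ matrix, with eigenvalues $a_1\ge\dots\ge a_d$. During the interval, let
\[
dZ_t=\frac1{\sqrt{p-1}}\sum_{i<j,\ i\sim j}(e_ie_j^\top+e_je_i^\top)\,dW^{ij}_t ,
\]
where the $W^{ij}$ are independent Brownian motions. Stop at time $1$. The squares of the coefficient matrices sum to $I$. These matrices are also orthogonal for the trace inner product, with squared Frobenius norm $2/(p-1)\le v_*$. Hence $\sigma^2(Z_1)=1$ and $\inr{\vc Z}_1\mleq v_*I$.

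Fix a smooth function $\psi$ vanishing on $(-\infty,0]$, with $\psi''$ nondecreasing and equal to $1$ on $[1,\infty)$. Then $\psi\ge2$ on $[3,\infty)$. Let $g$ be a standard Gaussian variable, and choose $a$ such that $\P[g\ge a+3]=1/N$. Then $a\ge\sqrt{2L}-O(1)$. Put $\psi_t(y)=\E\psi(y-a+\sqrt{1-t}\,g)$. We have $\partial_t\psi_t=-\psi_t''/2$, the function $\psi_t''$ is nondecreasing with values in $[0,1]$, and $d\,\psi_0(0)\ge2p$.

Apply It\^o's formula to $\tr\psi_t(Z_t)$. At the start of an interval the martingale integrand vanishes, because $\psi_t'(Z_t)$ is diagonal in the basis $(e_i)$. By \eqref{eq:hess}, the drift at that time is
\[
\frac1{2(p-1)}\sum_{i\sim j}\psi_t'[a_i,a_j]-\frac12\sum_i\psi_t''(a_i)
\ge\frac p2\sum_{l=1}^N\psi_t''(a_{lp})-\frac12\sum_i\psi_t''(a_i)\ge-\frac p2 .
\]
The last step compares each block with the smallest eigenvalue of the preceding block. For fixed $d$, the derivatives in It\^o's formula are Lipschitz in $(t,Z)$, since $\psi'''$ is smooth with compact support. Freezing them at the start of each interval therefore causes an error $O(\sqrt h)$ in $L^1$. Thus
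\[
\tr\psi(Z_1-aI)\ge2p-p/2-o(1)\qquad\text{in probability as }h\to0 .
\]
The left side vanishes when $\lmax(Z_1)\le a$, so $\P[\lmax(Z_1)>a]\to1$. This proves the assertions for $b=0$, and gives $\cE\gtrsim\sqrt L$ for every $b$.

\paragraph{Reduction for $b>0$.}
Put $\mu=b^{-2}\ge1/n$. Define $J(y)=y/\log(y/\mu)$ for $y>e\mu$, and $J(y)=0$ otherwise. For $y>e\mu$, the choice $\theta b=\log(y/\mu)$ in \eqref{eq:B} gives $\Be(1,y)\le2bJ(y)$. For $y\le e\mu$, we have $\Be(1,y)\le2\sqrt y$ and $b\,\Be(1,y)\le4$. Consequently
\[
M\lesssim\sqrt L+b+b\sqrt{J(\log(en))}+bJ(L).
\]
It remains to obtain each of the last three terms as a lower bound for $\cE$.

\paragraph{Sparse matrices.}
If $\mu>n$, the second term is at most $1$ and the third vanishes. Otherwise, reveal one at a time $n^2$ independent entries, equal to $b$ or $-b$ with probability $\mu/(2n)$ each, and to $0$ otherwise. Then $\sigma^2=1$ and $\sigma_*^2=1/n$. Some entry is nonzero with probability at least $1-e^{-n\mu}\ge1-e^{-1}$, so $\cE\gtrsim b$.

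Let $y=\log(en)$ and $j=\lfloor J(y)/3\rfloor$. We may assume $j\ge1$, since otherwise the third term is $O(b)$. Note that $j\le y\le n$. Split a row into $j$ groups of at least $n/(2j)$ entries. Each group contains a nonzero entry with probability at least $1-e^{-\mu/(2j)}\ge\mu/(4y)$. So the row has at least $j$ nonzero entries with probability at least $(\mu/(4y))^j\ge e^{-y}=1/(en)$. The $n$ rows are independent, so with probability bounded away from zero one of them has norm at least $b\sqrt j$. This gives the third term.

\paragraph{Nested subspaces.}
Let $j=\lfloor J(L)/6\rfloor$. We may assume $j\ge1$, since otherwise the last term is $O(b)$. Then $L\ge6$ and $L>e\mu$. Put $q=\lceil2L/\mu\rceil$. We have $q\ge\max(2,2jb^2)$ and $q^j\le(3L/\mu)^j\le e^{L/2}$, so $\lceil k\rceil q^j\le n$.

Start with a subspace $E_0\subset\R^n$ of dimension $\lceil k\rceil q^j$. At time $i=1,\dots,j$, choose a uniformly distributed subspace $E_i\subset E_{i-1}$ of dimension $(\dim E_{i-1})/q$. Let $\Pi_i$ be the orthogonal projection onto $E_i$, and let $Z$ jump by
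\[
\Delta_i=b(\Pi_i-\Pi_{i-1}/q).
\]
Conditionally on the past, $\Delta_i$ is centered, $\|\Delta_i\|\le b$, and $\E\Delta_i^2\mleq b^2\Pi_{i-1}/q$. Hence $\sigma^2\le jb^2/q\le1$.

Let $N=\dim E_{i-1}\ge\max(2,k)$. The matrix $\Delta_i$ lies in the space of traceless symmetric operators on $E_{i-1}$, and its conditional law is invariant under orthogonal conjugation. This space is an irreducible representation of dimension $(N-1)(N+2)/2\ge N^2/2$. The conditional covariance is therefore a multiple of the identity on it, and that multiple is at most
\[
\frac{b^2N/q}{N^2/2}\le\frac1{jk}.
\]
Summing over $i$ gives $\sigma_*^2\le1/k=v_*$. Finally, $Z_j$ acts on $E_j$ as multiplication by $jb(1-1/q)\ge jb/2$. This gives the last term and completes the proof.\qed

\begin{thebibliography}{99}\small

\bibitem{alo} Z.~Allen-Zhu, Z.~Liao and L.~Orecchia. Spectral sparsification and regret minimization beyond matrix multiplicative updates. \emph{Proc. STOC}, 2015.

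\bibitem{bgm} E.~Bacry, S.~Ga\"iffas and J.-F.~Muzy. Concentration inequalities for matrix martingales in continuous time. \emph{Probab. Theory Related Fields} 170:525--553, 2018. arXiv:1412.7705.

\bibitem{bbvh} A.~S.~Bandeira, M.~T.~Boedihardjo and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234:419--487, 2023.

\bibitem{bknpw} A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982, 2026.

\bibitem{bvh} A.~S.~Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44:2479--2506, 2016.

\bibitem{bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{bousquet} O.~Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris} 334:495--500, 2002.

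\bibitem{brvh} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34:1734--1838, 2024.

\bibitem{frs} D.~J.~Foster, A.~Rakhlin and K.~Sridharan. Online learning: sufficient statistics and the Burkholder method. \emph{Proc. COLT}, 2018.

\bibitem{howard} S.~R.~Howard, A.~Ramdas, J.~McAuliffe and J.~Sekhon. Time-uniform Chernoff bounds via nonnegative supermartingales. \emph{Probab. Surv.} 17:257--317, 2020.

\bibitem{js} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{kathuria} T.~Kathuria. A walk from free probability to matrix discrepancy I: Matrix Spencer. arXiv:2609.18914, 2026.

\bibitem{lehner} F.~Lehner. Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.} 121:453--486, 1999.

\bibitem{maitre} T.~Ma\^itre. A matrix Burkholder--Davis--Gundy inequality. arXiv:2505.07389, 2025.

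\bibitem{mtr} D.~Martinez-Taboada and A.~Ramdas. Intrinsic dimension concentration inequalities for self-adjoint operators. arXiv:2602.13465, 2026.

\bibitem{minsker} S.~Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. \emph{Statist. Probab. Lett.} 127:111--119, 2017.

\bibitem{oliveira} R.~I.~Oliveira. Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges. arXiv:0911.0600, 2009.

\bibitem{pxz} Y.~Peng, Y.~Xin and Z.~Zhang. Matrix moment and concentration inequalities for martingales and ergodic Markov chains with applications in statistical learning. arXiv:2508.04327, 2025.

\bibitem{stahl} H.~R.~Stahl. Proof of the BMV conjecture. \emph{Acta Math.} 211:255--290, 2013.

\bibitem{tropp11} J.~A.~Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16:262--270, 2011.

\bibitem{tropp26} J.~A.~Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365, 2026.

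\end{thebibliography}

\end{document}
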